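\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bmo}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convergence of the dynamics of discrete elastic rods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74K10, 65M12, 65M15, 35Q74}

\begin{abstract}
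We prove that the motions computed by the discrete elastic rod method of Bergou \textit{et al.} converge to solutions of Kirchhoff's equations. The rod is exactly inextensible, its twist is quasistatic, and it may be anisotropic, inhomogeneous and naturally curved. We show that the continuous problem has a unique maximal strong solution with stable twist. The semi-discrete and the implicit scheme converge to it on every compact part of its life span, on arbitrary meshes and with no coupling between the time step $\tau$ and the mesh size $h$. For smooth solutions the error in frames, moments and velocities is $O(h^2+\tau)$. The explicit scheme with projection converges with order $h^2$ on quasi-uniform meshes if $\tau\le ch^2$. The proofs rest on an energy estimate that is uniform in the mesh and needs no control of the discrete tension or twist velocity.
\end{abstract}
\keywords{Kirchhoff rods, discrete elastic rods, dynamics, error estimates}
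\maketitle

\tableofcontents

\section{Introduction}
This paper is about the motion of \emph{Kirchhoff rods}. These are inextensible framed curves that resist bending and twisting, with an energy that can be obtained from three-dimensional elasticity \cite{MM}. The \emph{discrete elastic rod} method of Bergou \emph{et al.}~\cite{BWRAG} simulates them by polygons with one frame per edge. The vertices carry the mass, the twist relaxes instantaneously, and a projection restores the edge lengths after every time step. The method was designed to compute motions and is widely used for that purpose. We prove that these motions converge.

The existing theory for polygonal elastic rods concerns statics or motion without inertia. Scholtes, Schumacher and Wardetzky \cite{SSW} prove convergence of minimizers for untwisted curves and review the earlier $\Gamma$-convergence results. Dondl, Hounkpe and Jesenko \cite{DHJ}, whose work is our starting point, include torsion. They prove $\Gamma$-convergence for isotropic, naturally straight rods, with inextensibility imposed by a penalty. Overdamped planar chains are treated in \cite{ALLM}. For spline discretizations of the bending energy, error estimates are known for stable equilibria \cite{BKS} and for the gradient flow \cite{BDS}. With inertia, Bartels \cite{Bartels} and Grothaus and Marheineke \cite{GM} analyze other schemes for untwisted curves, and Preston \cite{Preston} obtains the string without bending stiffness as a limit of chains. We know of no convergence theorem for the dynamics of discrete elastic rods, even in the isotropic case.

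Part of the difficulty lies in the continuous equations, which have no rotary inertia. When rotary inertia is present, the untwisted problem is a semilinear wave equation and was solved in \cite{CM,KS}. Without it, Burchard and Thomas \cite{BT} prove local well-posedness for the closed elastica. Deliyianni and Webster \cite{DW} study a truncated planar cantilever, and need damping to handle the inertia caused by inextensibility. These results do not cover anisotropy, natural curvature or quasistatic twist, so we also prove an existence theorem.

The energy of the rod controls neither the tension nor the twist velocity, and it controls the velocity of the tangent only in a negative Sobolev norm. We therefore work in coordinates that remove the constraints. In these coordinates the centerline satisfies a multilinear estimate in which any one argument may be measured in the kinetic seminorm. Stability of the twist becomes a G\aa rding inequality with respect to the same, degenerate, seminorm. Both properties hold uniformly in the mesh, and they suffice for existence and for the stability of the schemes. Three classical ideas enter as well: relative energies \cite{Dafermos}, higher estimates by differentiation in time \cite{DH}, and mesh-dependent corrections of the comparison solution on irregular grids \cite{KMSWW}.

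Section~\ref{sec:model} describes the continuous and discrete models and ends with the main results, Theorems~\ref{thm:wp} and~\ref{thm:main}. Section~\ref{sec:abstract} proves stability and existence for an abstract class of systems, and Section~\ref{sec:charts} shows that rods belong to this class. Section~\ref{sec:comparison} constructs approximate discrete motions. The proofs are completed in Section~\ref{sec:proofs}.

\section{Modeling the motion of inextensible elastic rods}\label{sec:model}

\subsection{Equations of motion of a framed rod}
For $\xi\in\R^3$ let $\hat\xi$ be the matrix of $\xi\times\cdot\,$, and let $\xi^\perp=\xi-(\xi\cdot e_1)e_1$. Primes and dots denote derivatives in $s\in[0,L]$ and $t\ge0$. We fix smooth data: a symmetric positive definite stiffness matrix $\bQ(s)$, a natural strain $\bar\kappa(s)$, a density $\mu(s)>0$ and a load $f(t,s)$.

A configuration is a frame field $R\in W^{1,2}((0,L);\SO(3))$. Its strain $\kappa$, tangent $\bt$, centerline $x$, moment $\bmo$ and energy $\E$ are given by
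\[
R'=R\hat\kappa,\quad \bt=Re_1,\quad x(s)=\int_0^s\bt,\quad \bmo=R\,\bQ(\kappa-\bar\kappa),\quad \E=\frac12\int_0^L|\kappa-\bar\kappa|_{\bQ}^2\,ds,
\]
where $|\xi|_\bQ^2=\xi\cdot\bQ\xi$. We always require $R(0)=\Id$. The other end is either \emph{free} or \emph{clamped}. In the clamped case we prescribe smooth functions $R_L(t)$ and $x_L(t)$ with $|x_L|<L$, and require $R(L)=R_L(t)$ and $x(L)=x_L(t)$. Configurations that satisfy these conditions are called \emph{admissible}.

A variation $\delta R=\hat\omega R$ with $\omega\in W^{1,2}$ displaces the centerline by $\delta x(s)=\int_0^s\omega\times\bt$. It is admissible if $\omega(0)=0$ and, in the clamped case, $\omega(L)=\delta x(L)=0$. The equation of motion is
\begin{equation}\label{eq:weak}
\int_0^L\mu(\ddot x-f)\cdot\delta x+\bmo\cdot\omega'\,ds=0\qquad\text{for all admissible variations.}
\end{equation}
In the clamped case $\omega\mapsto\delta x(L)$ maps $W_0^{1,2}$ onto $\R^3$. Indeed, a nonzero vector orthogonal to the range would be parallel to $\bt$ everywhere, forcing $|x_L|=L$. Hence \eqref{eq:weak} is equivalent to the existence of a contact force $\bn$ satisfying Kirchhoff's equations
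\begin{equation}\label{eq:kirchhoff}
\mu\ddot x=\bn'+\mu f,\qquad \bmo'+\bt\times\bn=0,\qquad \bmo(L)=\bn(L)=0\ \text{ in the free case.}
\end{equation}

The tangential part $\bt\cdot\bmo'=0$ says that $\E$ is stationary under rotations of the frame about the fixed centerline. The method of \cite{BWRAG} minimizes over these rotations. Accordingly, we call $R$ \emph{twist-stable} if
\begin{equation}\label{eq:twist}
\frac{d^2}{d\eps^2}\Big|_{\eps=0}\E\big(R\exp(\eps\psi\hat e_1)\big)=\int_0^L|\psi'e_1+\psi\,\kappa\times e_1|_\bQ^2-\psi^2\,\kappa^\perp\cdot\bQ(\kappa-\bar\kappa)\,ds>0
\end{equation}
for all nonzero $\psi\in W^{1,2}(0,L)$ that vanish at the clamped ends. This holds for every configuration if $\bQ=\operatorname{diag}(\beta,\alpha,\alpha)$ and $\bar\kappa=0$, since the integrand is then $\beta\psi'^2$. For general rods it holds near the natural shape. It does not require the rod to be stable against buckling.

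A \emph{strong solution} on $[0,T]$ is a family of admissible, twist-stable configurations with
\[
R\in W^{1,\infty}(0,T;W^{1,2}),\qquad x\in W^{2,\infty}(0,T;L^2),
\]
that satisfies \eqref{eq:weak} for almost every $t$. By \eqref{eq:kirchhoff}, $R(t)$ is then bounded in $W^{2,2}$.

\subsection{Discrete rods}
Let $0=s_0<\dots<s_N=L$ be any mesh. The $j$-th edge has length $l_j=s_j-s_{j-1}$ and midpoint $\sigma_j$, and $h=\max_jl_j$. The two ends are represented by edges of length $l_0=l_{N+1}=0$ located at $\sigma_0=0$ and $\sigma_{N+1}=L$. The vertex $s_i$ has the cell $J_i=(\sigma_i,\sigma_{i+1})$ of length $\ell_i$ and the mass $\mu_i=\mu(s_i)\ell_i$. We set $(a,b)_h=\sum_{i=0}^N\mu_i\,a_i\cdot b_i$.

A discrete rod consists of frames $R_0=\Id,R_1,\dots,R_{N+1}$. Its tangents, vertices and strains are defined by
\[
\bt_j=R_je_1,\qquad x_i=\sum_{j\le i}l_j\bt_j,\qquad R_{i+1}=R_i\exp\hat\xi_i,\quad\xi_i=\ell_i\kappa_i .
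\]
It is thus exactly inextensible. In the clamped case we require $R_{N+1}=R_L(t)$ and $x_N=x_L(t)$. With $\bar\xi_i=\ell_i\bar\kappa(s_i)$, its energy is
\begin{equation}\label{eq:Eh}
\E_h=\sum_{i=0}^N\frac1{4\ell_i}\sum_\pm\big|\gamma(\pm\xi_i)-\gamma(\pm\bar\xi_i)\big|^2_{\bQ(s_i)} .
\end{equation}
Here $\gamma$ is any smooth $\R^3$-valued map on a ball about $0\in\R^3$ of radius less than $\pi$, with $\gamma(0)=0$ and $D\gamma(0)=\Id$. We only consider rods whose $\xi_i$ lie in this ball.

\begin{remark}
Write $\exp\hat\xi=P\exp(\vartheta\hat e_1)$, where $P$ rotates by an angle $\phi$ about a unit vector $b\perp e_1$. Then $P$ is the discrete parallel transport and $\vartheta$ is the twist. For constant diagonal $\bQ$, the choice $\gamma=\vartheta e_1+2\tan(\phi/2)b$ gives the energy of \cite{BWRAG}. The two signs in \eqref{eq:Eh} correspond to expressing the curvature in the two adjacent frames. The odd part of this $\gamma$ gives the strains of \cite{BAVWG}. The choice $\gamma=\vartheta e_1+2\sin(\phi/2)b$, $\bQ=2\,\Id$, $\bar\kappa=0$ gives the vertex energies of \cite{DHJ} for equilateral polygons.
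\end{remark}

Under a variation $\delta R_j=\hat\omega_jR_j$ we have $\delta x_i=\sum_{j\le i}l_j\,\omega_j\times\bt_j$ and $\mathcal J(\xi_i)\delta\xi_i=R_i^\top(\omega_{i+1}-\omega_i)$, where $\mathcal J(\xi)=\int_0^1\exp(u\hat\xi)\,du$. Writing $\gamma(\xi)-\gamma(\bar\xi)$ as an integral of $D\gamma$, we obtain
\begin{equation}\label{eq:moment}
\begin{gathered}
\E_h=\frac12\sum_i\ell_i|\kappa_i-\bar\kappa(s_i)|^2_{\bQ_1},\qquad \delta\E_h=\sum_i\bmo_i\cdot(\omega_{i+1}-\omega_i),\\
\bmo_i=R_i\,\mathcal J(\xi_i)^{-\top}\bQ_2\,(\kappa_i-\bar\kappa(s_i)).
\end{gathered}
\end{equation}
The matrices $\bQ_1,\bQ_2$ are smooth functions of $(s_i,\xi_i,\bar\xi_i)$ and are even in $(\xi_i,\bar\xi_i)$. Hence they equal $\bQ(s_i)+O(|\xi_i|^2+|\bar\xi_i|^2)$. Moreover $\mathcal J(\xi)^{-\top}=\Id+\frac12\hat\xi+O(|\xi|^2)$.

A discrete rod is \emph{relaxed} if $\delta\E_h=0$ for all admissible variations with $\delta x=0$. In the free case this implies $\kappa_N=\bar\kappa(L)$, so that the last vertex carries no energy.

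\subsection{Time stepping}
Each of the following schemes starts from an admissible relaxed rod and vertex velocities $v^0$. In the last two, $t_n=n\tau$ and $x^{n+1}=x^n+\tau v^{n+1}$.

\smallskip\noindent\textbf{(SD)} \emph{The semi-discrete scheme.} For all admissible variations, $(\ddot x-f,\delta x)_h+\delta\E_h=0$. Here $v=\dot x$, and $v^0$ must be compatible with the constraints.

\smallskip\noindent\textbf{(IE)} \emph{The implicit Euler scheme.} The same equation holds at time $t_{n+1}$, with $\ddot x$ replaced by $(v^{n+1}-v^n)/\tau$.

\smallskip\noindent\textbf{(EP)} \emph{The explicit scheme with projection}, following \cite{BWRAG}. From the rod at time $t_n$ compute
\[
S_j=l_j^{-1}(\bmo_j-\bmo_{j-1})\times\bt_j,\qquad S_{N+1}=0,\qquad \mathsf f_i^n=f(t_n,s_i)+(S_i-S_{i+1})/\mu_i,
\]
and put $\mathsf f_i^n=0$ at clamped vertices. The elastic part of $\mu_i\mathsf f^n_i$ is minus the gradient of $\E_h$, viewed as a function of the edge directions with the frames carried along by parallel transport. Take the symplectic Euler step $\tilde x=x^n+\tau v^n+\tau^2\mathsf f^n$. Let $x^{n+1}$ be a polygon nearest to $\tilde x$, in the norm of $(\cdot,\cdot)_h$, among those with edge lengths $l_j$ and the prescribed endpoints. The new rod is the relaxed rod with this centerline whose frames are nearest to the old ones in the maximum norm.

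\subsection{The error and our main results}
We call $(R^{\rm in},v^{\rm in})$ \emph{strong data} if the following two conditions hold.
\begin{itemize}
\item $R^{\rm in}$ is admissible and twist-stable, and it satisfies \eqref{eq:weak} with $\ddot x$ replaced by some function in $L^2$. In other words, it is an equilibrium under some square integrable load.
\item $v^{\rm in}(s)=\int_0^s\omega\times\bt$ for some $\omega\in W^{1,2}$ with $\omega(0)=0$. In the clamped case also $\hat\omega(L)=\dot R_LR_L^\top$ and $v^{\rm in}(L)=\dot x_L$ at $t=0$.
\end{itemize}
A cantilever released from its natural shape under gravity is an example. Strong data are \emph{compatible to all orders} if some smooth admissible motion with these initial values satisfies \eqref{eq:kirchhoff}, for some smooth $\bn$, to infinite order at $t=0$. An example is a twist-stable equilibrium at rest which is set in motion by smoothly switching on a load or a movement of the clamp.

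\begin{theorem}[Well-posedness]\label{thm:wp}
For all strong data there is a unique maximal strong solution on an interval $[0,T^*)$, $0<T^*\le\infty$, with $R(0,\cdot)=R^{\rm in}$ and $\dot x(0,\cdot)=v^{\rm in}$. If the data are compatible to all orders, the solution is smooth on $[0,T^*)\times[0,L]$.
\end{theorem}

Let $\Pi a$ be the piecewise affine interpolant of vertex values $a=(a_i)$. We measure the error of a discrete rod with moments $\bmo_h=(\bmo_i)$ and velocities $v_h=(v_i)$ at time $t$ by
\[
\err(t)=\max_j|R_j-R(t,\sigma_j)|+\|\Pi\bmo_h-\bmo(t)\|_{L^2}+\|\Pi v_h-\dot x(t)\|_{L^2}.
\]
By the midpoint rule, $\max_i|x_i-x(t,s_i)|\le C(\err(t)+h^2)$. Below, $\max\err$ is taken over $[0,T]$ or over the $t_n\le T$, and $\tau=0$ for (SD).

\begin{theorem}[Convergence]\label{thm:main}
Consider the solution of Theorem~\ref{thm:wp} and let $T<T^*$. There are $\delta,C>0$ such that the following holds for all meshes, time steps and discrete initial data with $h+\tau+\err(0)\le\delta$.
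\begin{enumerate}
\item[(i)] The schemes \textup{(SD)} and \textup{(IE)} have solutions up to time $T$ with
\[
\max\err\le C\err(0)+o(1)\qquad\text{as }h+\tau\to0,
\]
uniformly over meshes and data. Each step of \textup{(IE)} has no other solution whose error is below a fixed positive threshold.
\item[(ii)] If the solution is smooth, then $\max\err\le C(\err(0)+h^2+\tau)$ for these schemes.
\item[(iii)] If the solution is smooth, then for every $q\ge1$ there are $c_q,C_q>0$ such that, whenever
\[
h\le c_q,\qquad h\le q\min_{1\le j\le N}l_j,\qquad \tau\le c_qh^2,\qquad\err(0)\le qh^2,
\]
the scheme \textup{(EP)} is well defined up to time $T$ and $\max\err\le C_qh^2$.
\end{enumerate}
There exist discrete initial data with $\err(0)=o(1)$, and with $\err(0)=O(h^2)$ if the solution is smooth.
\end{theorem}

\begin{remark}
Parts (i) and (ii) put no restriction on the ratios of the edge lengths. The order $h^2$ is optimal for $\err$, because piecewise affine functions on uniform meshes approximate a smooth non-affine $\bmo$ no better.
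\end{remark}

\begin{remark}
We make no claim beyond the time $T^*$, and self-contact is not modeled. The constant $c_q$ depends on the solution and on $T$. The projection in (EP) is exact, whereas \cite{BWRAG} approximates it by an iteration.
\end{remark}

\section{Stability and a priori bounds}\label{sec:abstract}

\subsection{Tame systems}
Let $V$ be a separable real Hilbert space with norm $\|\cdot\|$ and open balls $B_r$ about $0$. Let $\langle\cdot,\cdot\rangle$ be a symmetric positive semidefinite form on $V$, with seminorm $|\cdot|$ and null space $\cN$. The corresponding dual norms are $\|\cdot\|_*$ and $|\cdot|_*$. Let $H$ be a second Hilbert space, with scalar product $(\cdot,\cdot)$ and norm also written $|\cdot|$. Let $I$ be a compact interval with left endpoint $t_0$.

A pair of smooth maps $X\colon I\times B_r\to H$ and $W\colon I\times B_r\to\R$ is \emph{tame} if there are constants $K_k$ with the following properties.
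\begin{itemize}
\item[(T1)] The derivatives of $X$ and $W$ of order $k\ge1$ are bounded by $K_k$, and for $j\ge1$
\[
|\partial_t^iD^jX[a_1,\dots,a_j]|\le K_{i+j}\,|a_1|\,\|a_2\|\cdots\|a_j\|.
\]
\item[(T2)] We have $2rK_0K_2\le1$ and, for all $a\in V$,
\[
|a|\le K_0\|a\|,\qquad |a|\le K_0|DXa|,\qquad D^2W[a,a]\ge K_0^{-1}\|a\|^2-K_0|a|^2.
\]
\end{itemize}
By symmetry, any one argument in (T1) may be put in the \emph{weak slot}, that is, measured by $|\cdot|$. The two conditions imply $|w-\tilde w|\le2K_0|X(t,w)-X(t,\tilde w)|$.

For a path $w(t)$ with $x(t)=X(t,w(t))$ we consider the equation
\begin{equation}\label{eq:abstract}
\cR[w]\varphi:=(\ddot x,DX(t,w)\varphi)+DW(t,w)\varphi=0\qquad\text{for all }\varphi\in V.
\end{equation}
A strong solution has $w\in W^{1,\infty}(I;V)$ and $x\in W^{2,\infty}(I;H)$. Since $\dot x=DX\dot w+\partial_tX$, the velocity $\dot w$ is then Lipschitz with respect to $|\cdot|$. We regard $\ddot w$ as a bounded function with values in the completion of $V/\cN$.

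\begin{lemma}\label{lem:ode}
Let $\dim V<\infty$, let $w_0\in B_r$ satisfy $DW(t_0,w_0)=0$ on $\cN$, and let $w_1\in V$. Then \eqref{eq:abstract} has a unique smooth local solution with $w(t_0)=w_0$ and $|\dot w(t_0)-w_1|=0$. It can be continued as long as it stays in a smaller ball and $|\dot w|$ stays bounded.
\end{lemma}
\begin{proof}
Split $V=V'\oplus\cN$. By (T1), $X$ does not depend on the $\cN$-component. Testing with $\cN$ gives $DW=0$ on $\cN$, where $D^2W$ is positive definite by (T2). This determines the $\cN$-component as a smooth function of $t$ and the $V'$-component. Testing with $V'$ leaves a second-order ordinary differential equation with a positive definite mass matrix.
\end{proof}

\subsection{Stability in continuous time}
Fix a \emph{comparison path} $w_*\colon I\to B_{r/2}$ with $\|\dot w_*\|+|\ddot w_*|\le A$, and let $x_*=X(t,w_*)$. Suppose that its defect is split as
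\begin{equation}\label{eq:defect}
\cR[w_*]=\rho+g,\qquad\eta:=\sup_I\|\rho\|_*+\int_I\big(\|\dot\rho\|_*+|g|_*\big)\,dt .
\end{equation}
In this and the next subsection, $C$ and $\delta$ depend only on $A$, $r$, the $K_k$ and an upper bound for $|I|$. For $\|z\|\le r/4$ put
\begin{align*}
Y(t,z)&=X(t,w_*+z)-X(t,w_*),\\
F(t,z)&=W(t,w_*+z)-W(t,w_*)-DW(t,w_*)z+\tfrac12K_0|z|^2 .
\end{align*}
From (T1) and (T2) we get
\begin{equation}\label{eq:YF}
\begin{gathered}
|Y|+|\partial_tY|\le C|z|,\qquad|\partial_tDYa|\le C|a|,\qquad|\partial_t^2Y|\le C\|z\|,\\
|\partial_tF|\le C\|z\|^2,\qquad D^2F[a,a]\ge K_0^{-1}\|a\|^2 .
\end{gathered}
\end{equation}
In the bound for $\partial_t^2Y$ the acceleration $\ddot w_*$ occupies the weak slot, so no bound on $\|\ddot w_*\|$ is needed. Define the relative energy
\[
\cH(t,z,p)=\tfrac12|p|^2-(p,\partial_tY(t,z))+F(t,z)+\rho(t)z+\lambda|z|^2 .
\]
For a fixed large $\lambda$ and $e=\|z\|+|p|$ it satisfies
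\begin{equation}\label{eq:coercive}
C^{-1}e^2-C\eta^2\le\cH\le C(e^2+\eta^2).
\end{equation}

\begin{proposition}\label{prop:stab}
Let $w=w_*+z$ be a strong solution and $e=\|z\|+|\dot x-\dot x_*|$. If $e(t_0)+\eta\le\delta$, then $e(t)\le C(e(t_0)+\eta)$ as long as $w$ exists.
\end{proposition}
\begin{proof}
Let $y=Y(t,z(t))$ and $k=\partial_tY(t,z(t))$. While $\|z\|\le r/4$, subtracting \eqref{eq:defect} from \eqref{eq:abstract} gives
\begin{equation}\label{eq:error}
(\ddot y,DY\varphi)+DF\varphi+\rho\varphi=b\varphi,
\end{equation}
where $b\varphi=K_0\langle z,\varphi\rangle-(\ddot x_*,(DY(t,z)-DY(t,0))\varphi)-g\varphi$. By (T1), $|b|_*\le C\|z\|+|g|_*$. We have $DY\dot z=\dot y-k$, so $|\dot z|\le Ce$, and then $|\dot k|\le Ce$ by \eqref{eq:YF}. Testing \eqref{eq:error} with $\dot z$ yields
\[
\frac d{dt}\cH(t,z,\dot y)=b\dot z-(\dot y,\dot k)+\partial_tF+\dot\rho z+2\lambda\langle z,\dot z\rangle\le Ce^2+C(\|\dot\rho\|_*+|g|_*)e .
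\]
Let $\bar e$ be the maximum of $e$ on $[t_0,t]$. By \eqref{eq:coercive} and Gr\"onwall's inequality, $\bar e^2\le C(e(t_0)^2+\eta^2+\eta\bar e)$. This is the claimed bound, and for small $\delta$ it keeps $\|z\|$ below $r/4$.
\end{proof}

\subsection{Stability in discrete time}
Now let $\dim V<\infty$, let $w_*$, $\rho$ and $g$ be smooth, and let $t_n=t_0+n\tau$. Put
\[
v_*^0=\dot x_*(t_0),\qquad v_*^n=\frac{x_*(t_n)-x_*(t_{n-1})}\tau,\qquad a^n=\frac{v_*^n-v_*^{n-1}}\tau\qquad(n\ge1).
\]
Then $|a^n|\le C$. We consider sequences $w^n=w_*(t_n)+z^n$ and $v^n=v_*^n+p^n$ such that $x^n=X(t_n,w^n)$ satisfies $x^{n+1}=x^n+\tau v^{n+1}$. Write
\[
e_n=\|z^n\|+|p^n|,\qquad d^{n+1}=z^{n+1}-z^n,\qquad k^n=\partial_tY(t_n,z^n).
\]
A superscript $n$ on $Y$, $F$, $\rho$, $\cH$ or their derivatives means evaluation at $(t_n,z^n,p^n)$. Since $\tau p^{n+1}=Y^{n+1}-Y^n$, the bounds \eqref{eq:YF} give
\begin{equation}\label{eq:incr}
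|d^{n+1}|+|k^{n+1}-k^n|\le C\tau(e_n+e_{n+1}),\qquad|p^{n+1}|\le C(|d^{n+1}|/\tau+e_n).
\end{equation}
By Taylor's formula, for $m=n$ and for $m=n+1$,
\begin{equation}\label{eq:taylor}
\big|\tau^{-1}DY^md^{n+1}-p^{n+1}+k^n\big|\le C\tau^{-1}|d^{n+1}|\,\|d^{n+1}\|+C\tau(e_n+e_{n+1}).
\end{equation}

The implicit scheme reads
\begin{equation}\label{eq:implicit}
\tau^{-1}(v^{n+1}-v^n,DX(t_{n+1},w^{n+1})\varphi)+DW(t_{n+1},w^{n+1})\varphi=0 .
\end{equation}
The defect of $w_*$ in it is $\rho^{n+1}+g^{n+1}$, where $g^n=g(t_n)+(a^n-\ddot x_*(t_n),DY(t_n,0)\,\cdot)$. Let $\eta_\tau=\eta+\tau\sum_{n\ge1}|g^n|_*$. Comparing the sum with an integral, we find
\begin{equation}\label{eq:etatau}
\eta_\tau\le2\eta+C\tau\big(1+\sup|\partial_t^3x_*|+\sup|\dot g|_*\big).
\end{equation}

\begin{proposition}\label{prop:implicit}
If $\tau+e_0+\eta_\tau\le\delta$, then \eqref{eq:implicit} has a solution for all $t_n\in I$ with $e_n\le C(e_0+\eta_\tau)$. At each step it is the only solution with $e_{n+1}$ below a fixed threshold.
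\end{proposition}
\begin{proof}
Suppose that $z^0,\dots,z^n$ have been constructed, with $e_0,\dots,e_n$ below a small fixed number. Equation \eqref{eq:implicit} characterizes the critical points of $\frac1{2\tau^2}|X(t_{n+1},w)-x^n-\tau v^n|^2+W(t_{n+1},w)$. Up to a constant, and with $Y$ and $F$ evaluated at $t_{n+1}$, this function equals
\[
J(z)=\frac{|Y(z)-Y^n-\tau p^n|^2}{2\tau^2}+F(z)-\frac{K_0}2|z|^2+\big(a^{n+1},Y(z)-DY(0)z\big)+(\rho^{n+1}+g^{n+1})z .
\]
The fourth term is at most $C|z|\,\|z\|$ in absolute value. Also $|g^{n+1}(z-z^n)|\le\eta_\tau|z-z^n|/\tau$ and $|z|^2\le2|z-z^n|^2+Ce_n^2$. For small $\tau$ it follows that
\[
J(z)-J(z^n)\ge C^{-1}\big(\tau^{-2}|z-z^n|^2+\|z\|^2\big)-C(e_n^2+\eta_\tau^2).
\]
A minimizer $z^{n+1}$ over $\|z\|\le r/4$ therefore lies in the interior, and by \eqref{eq:incr}
\begin{equation}\label{eq:onestep}
e_{n+1}+|d^{n+1}|/\tau\le C(e_n+\eta_\tau).
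\end{equation}
On the convex set $\{\|z\|\le\delta_1,\ |z-z^n|\le\delta_1\tau\}$, and for $e_n\le\delta_1$, we have
\[
D^2J[a,a]\ge(K_0\tau)^{-2}|a|^2-C(1+\delta_1/\tau)|a|\,\|a\|+K_0^{-1}\|a\|^2-C|a|^2 .
\]
This is positive for small $\delta_1$ and $\tau$. Together with \eqref{eq:incr} it gives the uniqueness.

Write $d=d^{n+1}$ and $\Delta p=p^{n+1}-p^n$. As in \eqref{eq:error},
\[
\tau^{-1}(\Delta p,DY^{n+1}\varphi)+DF^{n+1}\varphi+\rho^{n+1}\varphi=b\varphi,\qquad|b|_*\le Ce_{n+1}+|g^{n+1}|_* .
\]
Take $\varphi=d$ and insert \eqref{eq:taylor}. We use
\begin{gather*}
(\Delta p,p^{n+1}-k^n)=\Big[\tfrac12|p^m|^2-(p^m,k^m)\Big]_{m=n}^{m=n+1}+\tfrac12|\Delta p|^2+(p^{n+1},k^{n+1}-k^n),\\
DF^{n+1}d\ge F^{n+1}-F^n+(2K_0)^{-1}\|d\|^2-C\tau e_n^2 .
\end{gather*}
With $\beta_n=\|\rho^{n+1}-\rho^n\|_*+\tau|g^{n+1}|_*$ this gives
\[
\cH^{n+1}-\cH^n+\tfrac12|\Delta p|^2+\frac{\|d\|^2}{2K_0}\le C\frac{|d|}\tau|\Delta p|\,\|d\|+C\tau(e_n^2+e_{n+1}^2)+C\beta_n(e_n+e_{n+1}).
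\]
By \eqref{eq:onestep}, $|d|/\tau$ is small, so the first term on the right is absorbed on the left. Since $\sum\beta_n\le\eta_\tau$, summation and the discrete Gr\"onwall inequality give $e_{n+1}\le C(e_0+\eta_\tau)$, as in Proposition~\ref{prop:stab}. For small $\delta$ this closes the induction.
\end{proof}

For the explicit scheme we use the following estimate. It is important that only $C_\Theta$ depends on $\Theta$.

\begin{proposition}\label{prop:explicit}
Let $g=0$, $|\partial_t^3x_*|\le A$ and $\tau\le\delta$. Suppose that $\|z^n\|\le r/8$ for $0\le n\le m+1$, that $\|w^{n+1}-w^n\|\le\Theta\tau$ for $0\le n\le m$, and that for $1\le n\le m$ and all $\varphi$
\begin{equation}\label{eq:explicit}
|v^{n+1}-v^n|\le\Theta\tau,\qquad\big|\tau^{-1}(v^{n+1}-v^n,DX(t_n,w^n)\varphi)+DW(t_n,w^n)\varphi\big|\le\Theta\tau|\varphi| .
\end{equation}
Then $e_{m+1}\le C(e_0+e_1+\eta)+C_\Theta\tau$.
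\end{proposition}
\begin{proof}
For $1\le n\le m$ let $\tilde e=e_{n-1}+e_n+e_{n+1}$. We have $\|d^n\|+\|d^{n+1}\|+|p^{n+1}-p^n|\le C_\Theta\tau$ and $|a^{n+1}-\ddot x_*(t_n)|\le C\tau$. Hence
\[
\tau^{-1}(p^{n+1}-p^n,DY^n\varphi)+DF^n\varphi+\rho^n\varphi=b\varphi,\qquad|b|_*\le Ce_n+C_\Theta\tau .
\]
Take $\varphi=\frac12(d^{n+1}+d^n)$, so that $|\varphi|\le C\tau\tilde e$. By \eqref{eq:incr} and \eqref{eq:taylor},
\[
\tau^{-1}DY^n\varphi=\tfrac12(p^{n+1}+p^n)-k^n+O(C_\Theta\tau\tilde e).
\]
Let $P^n=F^n+\rho^nz^n$ and $U^n=D^2F^n[d^n,d^n]=O(C_\Theta\tau^2)$. Taylor expansion of $F(t_n,\cdot)$ about $z^n$ gives
\[
DF^n\varphi+\rho^n\varphi=\tfrac12(P^{n+1}-P^{n-1})-\tfrac14(U^{n+1}-U^n)+O\big(C\tau\tilde e^2+C\beta_n\tilde e+C_\Theta\tau^3\big),
\]
where now $\beta_n=\int_{t_{n-1}}^{t_{n+1}}\|\dot\rho\|_*\,dt$. Set $\widetilde\cH^n=\cH^n-\frac12(P^n-P^{n-1})-\frac14U^n$. Using $C_\Theta\tau^2\tilde e\le\tau\tilde e^2+C_\Theta^2\tau^3$, we obtain
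\[
\widetilde\cH^{n+1}-\widetilde\cH^n\le C\tau\tilde e^2+C\beta_n\tilde e+C_\Theta\tau^3 .
\]
As in \eqref{eq:coercive}, $\widetilde\cH^n\ge C^{-1}e_n^2-C\eta^2-C_\Theta\tau^2$ and $\widetilde\cH^1\le C(e_0^2+e_1^2+\eta^2)$. Summation and the discrete Gr\"onwall inequality finish the proof.
\end{proof}

\subsection{Existence and smoothness}
\begin{proposition}\label{prop:exist}
Suppose that $|a_m|\to0$ whenever $a_m\rightharpoonup0$ in $V$.
\begin{enumerate}
\item[(a)] If $|DW(t_0,0)|_*<\infty$ and $w_1\in V$, then \eqref{eq:abstract} has a strong solution on some interval $[t_0,t']$ with $w(t_0)=0$ and $|\dot w(t_0)-w_1|=0$.
\item[(b)] If a smooth path with these initial values has a defect that vanishes to infinite order at $t_0$, then there is a smooth such solution.
\item[(c)] A strong solution on $[t_0,t']$ that is smooth on $[t_0,t')$ is smooth on $[t_0,t']$.
\end{enumerate}
\end{proposition}
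\begin{proof}
\emph{A priori bounds.} Let $w$ be a smooth solution, $\cA=DX(t,w(t))$ and $\eps_k=\|w^{(k)}\|+|w^{(k+1)}|$. Differentiating \eqref{eq:abstract} $k\ge1$ times gives
\[
(\cA w^{(k+2)},\cA\varphi)+D^2W[w^{(k)},\varphi]+G_k\varphi=b_k\varphi,
\]
where $G_k=\frac{d^k}{dt^k}DW-D^2W[w^{(k)},\cdot]$ and
\[
b_k\varphi=-(x^{(k+2)}-\cA w^{(k+2)},\cA\varphi)-\sum_{j=1}^k\binom kj(x^{(k+2-j)},\cA^{(j)}\varphi).
\]
Each $x^{(m)}$ is a sum of terms $\partial_t^iD^jX[w^{(m_1)},\dots,w^{(m_j)}]$ with $i+m_1+\dots+m_j=m$. We put the highest derivative in the weak slot. In $\cA^{(j)}\varphi$ we put $\varphi$ there. For $k=1$ this gives $\|G_1\|_*\le C$ and $|b_1|_*+\|\dot G_1\|_*\le C(1+\eps_1)^3$.

Let $k\ge2$ and suppose that $\eps_1,\dots,\eps_{k-1}$ are bounded. Then $G_k$ is bounded. Every term of $b_k$ and $\dot G_k$ contains at most one factor not controlled by these bounds, and this factor is $\|w^{(k)}\|$ or $|w^{(k+1)}|$. Hence $|b_k|_*+\|\dot G_k\|_*\le C(1+\eps_k)$. For a large constant $C_k$, the quantity
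\[
\cH_k=\tfrac12|\cA w^{(k+1)}|^2+\tfrac12D^2W[w^{(k)},w^{(k)}]+G_kw^{(k)}+K_0|w^{(k)}|^2+C_k
\]
is comparable to $1+\eps_k^2$. Testing with $w^{(k+1)}$ shows that
\begin{equation}\label{eq:higher}
\dot\cH_1\le C\cH_1^2,\qquad\dot\cH_k\le C\cH_k\quad(k\ge2).
\end{equation}
The second inequality proves (c), by induction on $k$.

\emph{Proof of (a).} Take increasing finite-dimensional subspaces $V_m\ni w_1$ with dense union, and orthogonal projections $\pi_m$. Since $DW(t_0,0)$ vanishes on $\cN$, Lemma~\ref{lem:ode} gives Galerkin solutions $w_m$. Here $\dot w_m(t_0)=w_1+\nu$ with $\nu\in\cN\cap V_m$. Differentiating $DW(t,w_m)\nu=0$ and using (T2) bounds $\|\nu\|$. Testing with $\ddot w_m(t_0)$ then bounds $|\ddot w_m(t_0)|$. By \eqref{eq:higher}, the $w_m$ exist, stay in $B_{r/2}$ and have $\eps_1\le C$ on a common interval.

Along a subsequence, $w_m(t)\rightharpoonup w(t)$ for every $t$. Put $a_m=w_m-\pi_mw$. Then $a_m\rightharpoonup0$, so $|a_m|\to0$, and
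\begin{align*}
K_0^{-1}\|a_m\|^2-K_0|a_m|^2&\le\big(DW(t,w_m)-DW(t,\pi_mw)\big)a_m\\
&=-(\ddot x_m,DX(t,w_m)a_m)-DW(t,\pi_mw)a_m\to0 .
\end{align*}
Thus $w_m\to w$ in $V$, uniformly in $t$ by equicontinuity. Also $\ddot x_m\to\ddot x$ weakly-$*$ in $L^\infty(H)$, so we may pass to the limit in the equation and in the initial conditions.

\emph{Proof of (b).} Subtracting the given path from $w$, we may assume that this path is $0$. Then all derivatives of the Galerkin solutions vanish at $t_0$. By \eqref{eq:higher} they are all bounded, uniformly in $m$, on the interval found in (a).
\end{proof}

\section{Local coordinates for continuous and discrete rods}\label{sec:charts}

\subsection{Frames}
Fix a time $\bar t$ and a twist-stable configuration $\bar R\in W^{2,2}$ that is admissible at that time. In the free case let $R^\circ=\bar R$. In the clamped case let
\[
R^\circ(t,s)=\bar R(s)\exp\big(\tfrac sL\log(R_L(\bar t)^\top R_L(t))\big).
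\]
The map $\Lambda(\xi)=\exp(\widehat{\xi^\perp})\exp((\xi\cdot e_1)\hat e_1)$ is a diffeomorphism near $0$, and $\Lambda(\xi)e_1$ depends only on $\xi^\perp$.

Let $V^0$ be the space of $w\in W^{1,2}((0,L);\R^3)$ that vanish at the clamped ends, with $\|w\|=\|w'\|_{L^2}$. Let $V_h^0\subset V^0$ consist of the functions that are affine on each $J_i$, and let $\mathcal I_h\colon V^0\to V_h^0$ be nodal interpolation. This operator has norm one, and $\mathcal I_hw\to w$ as $h\to0$.

We call $w\in V^0$ the \emph{full coordinate} of the configuration $R^\circ\Lambda(w)$. Its centerline, energy and moment are denoted by $X^0(t,w)$, $E^0(t,w)$ and $M^0(t,w)$. Likewise $w\in V_h^0$ is the full coordinate of the discrete rod $R_j=R^\circ(t,\sigma_j)\Lambda(w(\sigma_j))$, which defines $X_h^0$, $E_h^0$ and $M_h^0$. Vertex values are regarded as step functions on the cells $J_i$. On every mesh, the $L^2$-norms of such a step function $a$ and of $\Pi a$ are equivalent with absolute constants. Consequently, $a_h\to a$ in $L^2$ implies $\Pi a_h\to a$ in $L^2$.

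For a function $u$ put $U(s)=\int_0^su$ and $U_i=\sum_{j\le i}l_ju(\sigma_j)$. In the free case define
\[
\|u\|_{-1}^2=\int_0^L|U|^2\,ds,\qquad\|u\|_{-1,h}^2=\sum_i\ell_i|U_i|^2 .
\]
In the clamped case add $|U(L)|^2$ and $|U_N|^2$, respectively. The kinetic seminorms are $|a|_\circ=\|a^\perp\|_{-1}$ and $|a|_{\circ,h}=\|a^\perp\|_{-1,h}$. For a matrix function $b$ we have
\[
\int_0^sbu=b(s)U(s)-\int_0^sb'U,\qquad\sum_{j\le i}l_j(bu)(\sigma_j)=b(\sigma_i)U_i-\sum_{j<i}\big(b(\sigma_{j+1})-b(\sigma_j)\big)U_j .
\]
The Cauchy--Schwarz inequality therefore gives, on every mesh,
\begin{equation}\label{eq:mult}
\|bu\|_{-1}\le C\|b\|_{W^{1,2}}\|u\|_{-1},\qquad\|bu\|_{-1,h}\le C\|b\|_{W^{1,2}}\|u\|_{-1,h}.
\end{equation}
From now on $(t,w)$ is close to $(\bar t,0)$, $h$ is small, and all estimates are uniform over meshes.

\begin{lemma}\label{lem:consistency}
On $V_h^0$, the differences $X_h^0-X^0$ in $L^\infty$, $E_h^0-E^0$, and $M_h^0-M^0$ in $L^2$ are $O(h^{1/2})$, together with each of their derivatives in $(t,w)$. Moreover $\langle a,b\rangle_{\circ,h}-\langle a,b\rangle_\circ=O(h^{1/2})\|a\|\,\|b\|$ for $a,b\in V_h^0$.
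\end{lemma}
\begin{proof}
The claims about $X^0$ and the seminorms are Riemann sum estimates for $W^{1,2}$-functions. Let $\kappa^\circ$ and $\kappa_i^\circ$ be the continuous and discrete strains for $w=0$. Since $\kappa^\circ\in W^{1,2}$, we have $\kappa_i^\circ=\kappa^\circ+O(h^{1/2})$ on $J_i$, also after differentiation in $t$. On $J_i$ we further have $|w-w(\sigma_i)|+\ell_i|w'|\le2h^{1/2}\|w\|$.

The axial vector of $\log(\Lambda(\xi)^\top\exp(\hat k)\Lambda(\xi+p))$ vanishes for $p=k=0$. It can thus be written as $\Gamma_1p+\Gamma_2k$ with smooth matrices $\Gamma_1,\Gamma_2$ depending on $(\xi,p,k)$. Then
\[
\kappa_i=\Gamma_1w'+\Gamma_2\kappa_i^\circ\ \text{ at }(w(\sigma_i),\ell_iw',\ell_i\kappa_i^\circ),\qquad\kappa=\Gamma_1w'+\Gamma_2\kappa^\circ\ \text{ at }(w,0,0).
\]
By \eqref{eq:moment}, the two energy densities are polynomials of degree two in $w'$, and the two moments are polynomials of degree one. Their coefficients are values of the same smooth functions, at arguments that differ by $O(h^{1/2})$ in $L^\infty$. These arguments are linear in $w$ or independent of it, and smooth in $t$. Hence the estimate persists under differentiation.
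\end{proof}

\subsection{The endpoint constraint}
In the free case put $V=V^0$, $V_h=V_h^0$ and $P_h=\mathcal I_h$, and let $Z,Z_h,c,c_h$ below be zero.

In the clamped case let $G(t,w)=X^0(t,w)(L)-x_L(t)$, and define $G_h$ in the same way from the last vertex. As noted after \eqref{eq:weak}, $DG(\bar t,0)$ is onto. Let $Z\colon\R^3\to V^0$ be a right inverse and $Z_h=\mathcal I_hZ$. By Lemma~\ref{lem:consistency} and the implicit function theorem, the equations
\[
G(t,w+Zc)=0,\qquad G_h(t,w+Z_hc_h)=0
\]
have unique small solutions $c(t,w)$ and $c_h(t,w)$ on a neighborhood whose size is independent of the mesh. On $V_h^0$, $c_h-c\to0$ with all derivatives. Put $V=\ker DG(\bar t,0)$ and $V_h=\ker DG_h(\bar t,0)\subset V_h^0$. The projection from $V_h^0$ onto $V_h$ along the range of $Z_h$ is uniformly bounded. Composing it with $\mathcal I_h$ gives uniformly bounded maps $P_h\colon V\to V_h$ with $P_ha\to a$ in $V^0$.

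In both cases let $H=L^2(\mu\,ds;\R^3)$, let $H_h$ be the space of vertex functions with $(\cdot,\cdot)_h$, and set
\[
X(t,w)=X^0(t,w+Zc(t,w)),\qquad W(t,w)=E^0(t,w+Zc(t,w))-(f(t),X(t,w))_H .
\]
Define $X_h$ and $W_h$ analogously. The \emph{coordinates} $w\in V$ and $w\in V_h$ parametrize all admissible rods with small full coordinate. In these coordinates \eqref{eq:weak} and (SD) become \eqref{eq:abstract}, and (IE) becomes \eqref{eq:implicit}. A discrete rod is relaxed exactly if $DW_h$ vanishes on the null space $\cN_h$ of $|\cdot|_{\circ,h}$.

The maps $X$ and $W$ are defined for all small $w\in V^0$. Every $\varphi\in V^0$ generates an admissible variation, so solutions satisfy $\cR[w]\varphi=0$ for all $\varphi\in V^0$. Lemma~\ref{lem:consistency} remains true for $X_h-X$, $W_h-W$ and the moments, with $o(1)$ in place of $O(h^{1/2})$.

\begin{proposition}\label{prop:tame}
There are $r>0$ and a neighborhood $I$ of $\bar t$ such that $(X,W)$ is tame on $V$ and, for small $h$, $(X_h,W_h)$ is tame on $V_h$, with constants independent of the mesh.
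\end{proposition}
\begin{proof}
All derivatives of $W$ are bounded because $W^{1,2}$ is an algebra, and those of $W_h$ are bounded by Lemma~\ref{lem:consistency}. We have
\[
\partial_t^iD^jX^0[a_1,\dots,a_j]=\int_0^sb\,a_1^\perp\qquad\text{with}\quad\|b\|_{W^{1,2}}\le C\|a_2\|\cdots\|a_j\| .
\]
So \eqref{eq:mult} gives (T1) for $X^0$ and, thanks to the endpoint term in $\|\cdot\|_{-1}$, for $G$. Differentiating $Dc\,a=-(DG\,Z)^{-1}DG\,a$ gives (T1) for $c$, and then for $X$, on all of $V^0$.

The derivative of $\xi^\perp\mapsto R^\circ\Lambda(\xi^\perp)e_1$ along the rod has a left inverse with coefficients in $W^{1,2}$. In the clamped case $DXa$ vanishes at $s=L$. Hence \eqref{eq:mult} gives $|a+Z\,Dc\,a|_\circ\le C\|DXa\|_H$. For $a\in V$ we have $DG(\bar t,0)a=0$, so $|Dc\,a|\le C(|t-\bar t|+\|w\|)|a|_\circ$. This proves the lower bound for $DX$. The same arguments apply to $X_h$, with an additional term $o(1)|a|_{\circ,h}$ in the last estimate because $c_h(\bar t,0)=o(1)$.

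It remains to prove the G\aa rding inequality. Let $\mathcal Q(a)=D^2W(\bar t,0)[a,a]$ on $V^0$. This form is the sum of $\int|a'|_\bQ^2$ and terms that tend to zero along weakly null sequences. Thus $a_k\rightharpoonup a$ implies
\[
\mathcal Q(a_k)\ge\mathcal Q(a)+C^{-1}\|a_k-a\|^2+o(1).
\]
Suppose that $\|a_k\|=1$ and $\mathcal Q(a_k)+k|a_k|_\circ^2\le1/k$. A weak limit $a$ has $|a|_\circ=0$, so $a=\psi e_1$ and $\mathcal Q(a)$ is the expression in \eqref{eq:twist}. The displayed inequality forces first $a=0$ and then $\|a_k\|\to0$, a contradiction. So the G\aa rding inequality holds on $V^0$ at $(\bar t,0)$. It extends to a neighborhood by continuity, and to $W_h$ by Lemma~\ref{lem:consistency}. Finally we decrease $r$ so that $2rK_0K_2\le1$.
\end{proof}

In particular, all configurations with coordinate in $B_r$ are twist-stable.

\begin{lemma}\label{lem:equiv}
After decreasing $r$ and $I$, the following holds for small $h$.
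\begin{enumerate}
\item[(a)] For two discrete rods with coordinates $w,\tilde w\in V_h\cap B_r$, the norm $\|w-\tilde w\|$ is equivalent to $\max_j|R_j-\tilde R_j|+\|\Pi(\bmo_h-\tilde\bmo_h)\|_{L^2}$.
\item[(b)] Let a strong solution have its coordinate in $B_{r/2}$. There is $\delta>0$ such that every admissible discrete rod with $\err(t)\le\delta$ has a coordinate in $V_h\cap B_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $DM^0(\bar t,0)a=\bar R\bQ a'+O(|a|)$ pointwise, so $\|a\|\le C(\|DM^0(\bar t,0)a\|_{L^2}+\|a\|_{L^\infty})$. By Lemma~\ref{lem:consistency}, $DM_h^0(t,w)$ is close to $DM^0(\bar t,0)$ in operator norm. This proves the equivalence for the full coordinates, whose difference is comparable to $w-\tilde w$.

(b) The bound on the frames gives $|\xi_i|\le C(\delta+h)$. Solving \eqref{eq:moment} for $\kappa_i$ shows that the step function $(\kappa_i)$ is within $C(\delta+h)$ of $\kappa$ in $L^2$. The frame field with this strain takes the values $R_j$ at $\sigma_j$. By Gr\"onwall's inequality it is within $C(\delta+h)$ of $R(t,\cdot)$ in $W^{1,2}$. Applying $\mathcal I_h$ to its full coordinate, we see that the full coordinate of the discrete rod is within $C\delta+o(1)$ of that of $R(t,\cdot)$.
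\end{proof}

\section{Approximation of a motion by discrete motions}\label{sec:comparison}
Consider a strong solution and the coordinates centered at $\bar R=R(\bar t,\cdot)$. We shrink $I$ so that the solution exists on $I$ and its coordinate satisfies $\|w\|\le r/4$. Let $I'\subset I$ be a compact interval that does not contain the right endpoint of $I$. We construct comparison paths $w_*\colon I'\to V_h\cap B_{r/2}$ for the discrete system. We write $\cR_h$ for the discrete defect, and $\err_*$ for the maximal error of the rod $w_*(t)$ with velocity $\dot x_*(t)$.

\subsection{Strong solutions}
\begin{lemma}\label{lem:strong}
There is a constant $A$ with the following property. For every $\eps>0$ and all sufficiently fine meshes there is a smooth comparison path with bound $A$ and $\eta+\err_*\le\eps$. For fixed $\eps$, the quantities $|\partial_t^3x_*|$ and $|\dot g|_*$ are bounded independently of the mesh.
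\end{lemma}
\begin{proof}
Let $w_\nu=\zeta_\nu*w$, where $\zeta_\nu$ is a mollifier in time supported in $(-\nu,0)$. Then $w_\nu\to w$ uniformly in $V$. Moreover $\dot w_\nu\to\dot w$ in $L^1(V)$ and uniformly in $|\cdot|_\circ$, and $\ddot w_\nu\to\ddot w$ in $L^1$ with respect to $|\cdot|_\circ$. The bounds on $\|\dot w\|$ and $|\ddot w|_\circ$ are inherited.

Write $\cR[w]=\mathcal K+\mathcal G=0$, with the inertial part $\mathcal K$ and the potential part $\mathcal G=DW(t,w)$ regarded as functionals on $V^0$. Define $\mathcal K_\nu$ and $\mathcal G_\nu$ in the same way from $w_\nu$. Then
\[
\cR[w_\nu]=(\mathcal G_\nu-\zeta_\nu*\mathcal G)+(\mathcal K_\nu-\zeta_\nu*\mathcal K),
\]
and both brackets are smooth in $t$. By the chain rule and (T1), as $\nu\to0$ the first tends to zero in $W^{1,1}$ with respect to $\|\cdot\|_*$, and the second in $L^1$ with respect to $|\cdot|_*$. By Riesz representation and finite-rank approximation, the second bracket equals $\langle u(t),\cdot\rangle_\circ$ for a smooth path $u$ in $V^0$, up to a remainder that is as small as we like in $C^1$.

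Fix a small $\nu$ and such a $u$, and set
\[
w_*=P_hw_\nu,\qquad g=\langle\mathcal I_hu,\cdot\rangle_{\circ,h},\qquad\rho=\cR_h[w_*]-g .
\]
As $h\to0$, we have $w_*\to w_\nu$ and $\mathcal I_hu\to u$ in $V^0$, with all time derivatives. By Lemma~\ref{lem:consistency}, the difference between $\rho$ and $\cR[w_\nu]-\langle u,\cdot\rangle_\circ$ tends to zero in $C^1(I';V_h^*)$. Also $|g|_*\le|\mathcal I_hu|_{\circ,h}\to|u|_\circ$ and $|\ddot w_*|_{\circ,h}\to|\ddot w_\nu|_\circ$. Finally, the frames, moments and velocities of $w_*$ converge to those of $w_\nu$. All claims follow.
\end{proof}

\subsection{Smooth solutions}
On an irregular mesh, sampling the frames at the midpoints gives only a first-order defect. A correction of order $h^2$ removes it.

\begin{lemma}\label{lem:smooth}
If the solution is smooth, there is a comparison path with $g=0$ and $\eta+\err_*\le Ch^2$, all of whose time derivatives are bounded in $V_h$ independently of the mesh.
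\end{lemma}
\begin{proof}
All estimates in this proof remain valid after differentiation in $t$. Let $M=\bQ(\kappa-\bar\kappa)$ and $\chi=\bQ^{-1}(\kappa\times M)$, and define
\[
\tilde R_j=R(\sigma_j)\exp\Big(-\frac{l_j^2}8\,\widehat{(\kappa'+\chi)}(\sigma_j)\Big).
\]
Since $l_0=l_{N+1}=0$, these frames satisfy the boundary conditions. Fix $i$, put $a=l_i/2$ and $b=l_{i+1}/2$, and evaluate $\kappa,\chi,M$ at $s_i$. For small $\theta$ we have $R(s_i)^\top R(s_i+\theta)=\exp(\theta\hat\kappa+\frac12\theta^2\hat\kappa'+O(|\theta|^3))$. Hence
\[
R(s_i)^\top\tilde R_{i+1}=\exp\big(b\hat\kappa-\tfrac12b^2\hat\chi+O(b^3)\big),\qquad R(s_i)^\top\tilde R_i=\exp\big(-a\hat\kappa-\tfrac12a^2\hat\chi+O(a^3)\big).
\]
As $\ell_i=a+b$, the discrete strain is $\tilde\kappa_i=\kappa-\frac12(b-a)\chi+O(h^2)$. By \eqref{eq:moment},
\[
\tilde\bmo_i=R(s_i)\big(\Id-a\hat\kappa\big)\big(\Id+\tfrac12(a+b)\hat\kappa\big)\big(M-\tfrac12(b-a)\kappa\times M\big)+O(h^2)=\bmo(s_i)+O(h^2).
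\]
The midpoint rule gives $\tilde x_i=x(s_i)+O(h^2)$.

The full coordinate $\tilde w$ of this rod is within $O(h)$ in $V^0$ of the interpolated exact one. In the clamped case $G_h(t,\tilde w)=O(h^2)$, and hence $c_h(t,\tilde w)=O(h^2)$. Let $w_*$ be the coordinate of the admissible rod whose full coordinate is $\tilde w+Z_hc_h(t,\tilde w)$. Its frames, vertices and moments satisfy
\begin{equation}\label{eq:second}
R_j^*=R(\sigma_j)+O(h^2),\qquad x_i^*=x(s_i)+O(h^2),\qquad\sum_i\ell_i|\bmo_i^*-\bmo(s_i)|^2\le Ch^4 .
\end{equation}
In particular $\err_*\le Ch^2$.

Let $(\omega_j)$ be the variation generated by $\varphi\in V_h$. It satisfies $\omega_0=0$ and $\sum_i|\omega_{i+1}-\omega_i|^2/\ell_i\le C\|\varphi\|^2$. By the trapezoidal rule and \eqref{eq:kirchhoff},
\[
\bn_j:=\bn(L)-\sum_{i\ge j}\mu_i\big(\ddot x_i^*-f(s_i)\big)=\bn(\sigma_j)+O(h^2),
\]
and therefore $-l_j\bt_j^*\times\bn_j=\bmo(s_j)-\bmo(s_{j-1})+O(h^2l_j)$. In both cases $\bn(L)\cdot\delta x_N=0$ and $\bmo(L)\cdot\omega_{N+1}=0$. Two summations by parts now give
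\[
(\ddot x_*-f,\delta x)_h=-\sum_{j=1}^Nl_j\,\omega_j\cdot(\bt_j^*\times\bn_j)=-\sum_{i=0}^N\bmo(s_i)\cdot(\omega_{i+1}-\omega_i)+O(h^2)\|\varphi\| .
\]
Adding $\delta\E_h$ and using \eqref{eq:second}, we find that $\rho=\cR_h[w_*]$ satisfies $\|\rho\|_*+\|\dot\rho\|_*\le Ch^2$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Well-posedness}
By \eqref{eq:kirchhoff}, strong data have $R^{\rm in}\in W^{2,2}$, so we may center the coordinates there. The equilibrium condition gives $|DW(0,0)|_*<\infty$. The condition on the velocity says that $v^{\rm in}=\partial_tX(0,0)+DX(0,0)w_1$ for some $w_1\in V$. Propositions~\ref{prop:tame} and~\ref{prop:exist}(a) give a local strong solution.

Suppose that two strong solutions have the same configuration and velocity at some time. We center the coordinates there and apply Proposition~\ref{prop:stab} with $\eta=0$. The solutions then agree for a while, and uniqueness follows by continuity. This defines the maximal solution.

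For data compatible to all orders, Proposition~\ref{prop:exist}(b) shows that $t\mapsto R(t,\cdot)\in W^{1,2}$ is smooth for small $t$. If it is smooth on $[0,t')$ with $t'<T^*$, we center the coordinates at $t'$. By part (c) the solution is smooth up to $t'$. Any smooth extension of it has a defect vanishing to infinite order at $t'$, so by part (b) and uniqueness the solution is smooth beyond $t'$. Thus it is smooth in time on $[0,T^*)$.

The force $\bn(L)$ is smooth in $t$. In the clamped case this is seen by testing \eqref{eq:kirchhoff} with the variations generated by $Z$. If $R$ is smooth in $t$ with values in $W^{k,2}$, then so are $\bn$ and $\bmo$, by \eqref{eq:kirchhoff}, and hence also $\kappa=\bar\kappa+\bQ^{-1}R^\top\bmo$. Therefore $R$ is smooth in $t$ with values in $W^{k+1,2}$. Induction on $k$ completes the proof of Theorem~\ref{thm:wp}.

\subsection{Convergence of the semi-discrete and implicit schemes}\label{sec:local}
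We first work on an interval $I'$ as in Section~\ref{sec:comparison}, starting at $t_0$. Let $e$ be the distance from the comparison path used in Section~\ref{sec:abstract}. By Lemma~\ref{lem:equiv}, as long as either quantity is small,
\begin{equation}\label{eq:compare}
e\le C(\err+\err_*+\tau),\qquad\err\le C(e+\err_*+\tau).
\end{equation}
The term $\tau$ accounts for $|v_*^n-\dot x_*(t_n)|\le C\tau$.

Apply Lemma~\ref{lem:ode} and Proposition~\ref{prop:stab} to (SD), and Proposition~\ref{prop:implicit} to (IE). By Proposition~\ref{prop:tame} their constants do not depend on the mesh. With the paths of Lemma~\ref{lem:strong} and with \eqref{eq:etatau} we obtain
\[
\max_{I'}\err\le C\big(\err(t_0)+\eps\big)+C_\eps\tau
\]
for every small $\eps$, once $h$ and $\tau$ are small enough. Here $C$ is independent of $\eps$ because $A$ is. By local uniqueness the discrete solution does not depend on $\eps$. This gives (i) on $I'$. The path of Lemma~\ref{lem:smooth} gives (ii) on $I'$ in the same way.

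\subsection{Convergence of the projection scheme}\label{sec:proj}
Let $w_*$ be the path of Lemma~\ref{lem:smooth}. Constants may now depend on $q$, and $|\cdot|$ denotes the norm of $H_h$ when applied to vertex functions.

We use an inverse inequality. Let $w\in B_{3r/4}$, and let $\check x$ be a polygon that satisfies the constraints at time $t$ and for which $h^{-2}|\check x-X_h(t,w)|$ is small. Then
\begin{equation}\label{eq:inverse}
\check x=X_h(t,\check w)\qquad\text{for some $\check w$ with}\quad\|\check w-w\|\le Ch^{-2}|\check x-X_h(t,w)| .
\end{equation}
Indeed, two difference quotients cost a factor $Ch^{-2}$, so the tangents of the two polygons are this close in the discrete $W^{1,2}$-norm. We invert $\xi^\perp\mapsto R^\circ\Lambda(\xi^\perp)e_1$ on each edge, and keep the twist components and the end frames.

Let $\tau\le ch^2$ and let $B\ge1$ be a number to be fixed below. Assume inductively that the steps up to $n$ are defined, with $e_k\le Bh^2$ for $k\le n$. Constants $C_B$ depend on $B$ but not on $c$ or $h$. Both $c\le1$ and $h$ are taken small in terms of $B$.

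\emph{The force is bounded.} By Lemma~\ref{lem:equiv}(a) and \eqref{eq:second}, the tangents differ from the exact ones by $C_Bh^2$ in the maximum norm, and the moments by $C_Bh^2$ in $L^2$. Hence $S_j=(\bmo'\times\bt)(t_n,\sigma_j)+O(C_Bh)$ in $L^2$. In the free case $\bmo'(L)=0$ by \eqref{eq:kirchhoff}, which matches $S_{N+1}=0$. One more difference quotient gives $|\mathsf f^n|\le C_B$.

\emph{The step is well defined.} Let $w_c=w_*(t_{n+1})+z^n$. Then
\[
X_h(t_{n+1},w_c)-\tilde x=Y(t_{n+1},z^n)-Y^n-\tau p^n+\tau^2(a^{n+1}-\mathsf f^n).
\]
The polygon $X_h(t_{n+1},w_c)$ competes in the projection, so
\[
|x^{n+1}-X_h(t_{n+1},w_c)|\le2|X_h(t_{n+1},w_c)-\tilde x|\le C\tau e_n+C_B\tau^2\le C_B\tau h^2 .
\]
By \eqref{eq:inverse}, $x^{n+1}=X_h(t_{n+1},\check w)$ with $\|\check w-w^n\|\le C_B\tau$. Along $\cN_h$ the function $W_h(t_{n+1},\cdot)$ is uniformly convex. Its derivative at $\check w$ in these directions is $O(C_B\tau)$, because $w^n$ is relaxed. So there is exactly one relaxed $w^{n+1}\in(\check w+\cN_h)\cap B_r$, and
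\begin{equation}\label{eq:step}
\|w^{n+1}-w^n\|\le C_B\tau,\qquad e_{n+1}\le Ce_n+C_B\tau .
\end{equation}
Any relaxed rod with this centerline whose frames are at least as close to the old ones has a coordinate within $C_B\tau/h$ of $w^n$. It therefore equals $w^{n+1}$, which is thus the rod selected by (EP).

\emph{The step satisfies \eqref{eq:explicit} if $n\ge1$.} We now use the competitor $X_h(t_{n+1},2w^n-w^{n-1})$. By \eqref{eq:step} for the previous step and Taylor's formula, it is within $C_B\tau^2$ of $2x^n-x^{n-1}=x^n+\tau v^n$. Hence the reaction force
\[
\mathsf r=\tau^{-2}(x^{n+1}-\tilde x)=\tau^{-1}(v^{n+1}-v^n)-\mathsf f^n
\]
satisfies $|\mathsf r|\le C_B$, and so $|v^{n+1}-v^n|\le C_B\tau$. By minimality, $\mathsf r$ is orthogonal to the range of $DX_h(t_{n+1},w^{n+1})$. Thus (T1) and \eqref{eq:step} give
\[
|(\mathsf r,DX_h(t_n,w^n)\varphi)_h|\le C_B\tau|\varphi|_{\circ,h}.
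\]
Since $w^n$ is relaxed, only the components $\bt_j\times(\delta x_j-\delta x_{j-1})/l_j$, $1\le j\le N$, of a variation contribute to $\delta\E_h$. Summation by parts gives $(\mathsf f^n,DX_h(t_n,w^n)\varphi)_h=-DW_h(t_n,w^n)\varphi$. This proves \eqref{eq:explicit} with $\Theta=C_B$.

Proposition~\ref{prop:explicit} and \eqref{eq:step} for the first step now yield
\[
e_{n+1}\le C(e_0+h^2)+C_B\tau\le(C_0+C_Bc)h^2,
\]
where $C_0$ depends on the bound for $\err(t_0)/h^2$ but not on $B$. We enlarge $C_0$ so that $C_0\ge1$ and $e_0\le C_0h^2$, choose $B=2C_0$, and then choose $c$ with $C_Bc\le C_0$. This closes the induction. By \eqref{eq:compare}, (iii) holds on $I'$.

\subsection{Conclusion}
Finitely many overlapping intervals $I'$ cover $[0,T]$. We apply Subsections~\ref{sec:local} and~\ref{sec:proj} on them in turn, restarting at a time in each overlap, which we take to be a grid time for (IE) and (EP). The state at a restart is valid initial data, and $\err$ does not depend on the coordinates. The constants are multiplied only finitely often, so (i)--(iii) hold on $[0,T]$.

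Finally, we construct initial data. Take a comparison path and relax $w_*(0)$ along $\cN_h$. The functional $g$ and the inertial term vanish on $\cN_h$, so by uniform convexity this moves $w_*(0)$ by at most $C\eta$. The centerline is unchanged, and the velocity $\dot x_*(0)$ remains compatible with the constraints. Lemmas~\ref{lem:strong} and~\ref{lem:smooth} give $\err(0)=o(1)$ and $\err(0)=O(h^2)$, respectively. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
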